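\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nilp}{\operatorname{nilp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Nagai's conjecture up to dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Nagai's conjecture for type II degenerations of compact hyperk\"ahler manifolds of dimension at most twelve, with no condition on the second Betti number. In arbitrary dimension we lower the bounds for the index of nilpotence due to Koll\'ar--Laza--Sacc\`a--Voisin and Huybrechts--Mauri. The proof rests on a Hodge index inequality for tensor bundles. It also gives the conjecture of Green--Kim--Laza--Robles for the even cohomology of sixfolds.
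\end{abstract}

\maketitle

\section{Introduction}

Let $\kx\to\Delta$ be a degeneration of compact hyperk\"ahler manifolds of dimension $2n$ with unipotent monodromy, and let $X$ be a smooth fibre. Write $N_d$ for the logarithm of the monodromy on $H^d(X,\CC)$ and $\nilp(N_d)$ for the largest $i$ with $N_d^i\neq0$. The degeneration has type I, II, or III according to whether $\nilp(N_2)$ is $0$, $1$, or $2$. The following prediction goes back to \cite{Nagai}.

\begin{conj}[Nagai]\label{conj:Nagai}
One has $\nilp(N_{2k})=k\cdot\nilp(N_2)$ for all $k\leq n$.
\end{conj}

The inequality `$\geq$' comes from the inclusion $S^kH^2(X,\CC)\subset H^{2k}(X,\CC)$, and types I and III are settled in \cite{KLSV,Sold}. For type II, Koll\'ar, Laza, Sacc\`a, and Voisin \cite[Thm.\ 6.19]{KLSV} showed that $\nilp(N_{2k})\leq 2k-2$ for $2\leq k<n$. Huybrechts and Mauri \cite[Thms.\ 1.2 and 4.1]{HM} proved
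$$\nilp(N_{2n})=n\quad\text{and}\quad\nilp(N_d)\leq n-1\text{ for }d<2n,$$
together with $\nilp(N_d)\leq d-2$ in odd degree. Green, Kim, Laza, and Robles \cite{GKLR} verified the conjecture for the known deformation types and in dimension $2n\leq8$; see also \cite{Mauri}. We improve these results as follows.

\begin{thm}\label{thm:main}
Let $\kx\to\Delta$ be a type II degeneration of compact hyperk\"ahler manifolds of dimension $2n$.
\begin{enumerate}
\item[(i)] If $2n\leq12$, then $\nilp(N_{2k})=k$ for all $k\leq n$.
\item[(ii)] For every $n$ and $2\leq d\leq 2n$ one has
$$\nilp(N_d)\leq\max\Big\{d-4,\ \frac{3d-2}{4}\Big\}.$$
In particular, $\nilp(N_d)\leq d-3$ for $d\geq7$, and $\nilp(N_d)\leq d-4$ for $d\geq 11$.
\item[(iii)] For every $n$ and $2\leq d<3(n-1)/2$ one has $\nilp(N_d)\leq n-2$.
\end{enumerate}
\end{thm}

Thus Conjecture \ref{conj:Nagai} holds for all compact hyperk\"ahler manifolds of dimension at most twelve. This includes $b_2=5$ and $b_2=6$, the smallest values compatible with a type II degeneration. We do not obtain the conjecture in every dimension; Remark \ref{rem:limits} says where the method stops.

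The theorem is deduced from restrictions on the decomposition of $H^*(X,\CC)$ under the Looijenga--Lunts--Verbitsky (LLV) algebra. Its irreducible summands $V_\mu$ are indexed by highest weights $\mu=(\mu_0,\ldots,\mu_r)$, where $r=\lfloor b_2/2\rfloor$. Apart from the Verbitsky component $V_{(n)}$, they satisfy $\mu_0+\mu_1\leq n-1$ by \cite[Prop.\ 2.34]{GKLR}. We study the case of equality.

\begin{thm}\label{thm:LLV}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n\geq4$ with $b_2\geq5$, and let $V_\mu\subset H^*(X,\CC)$ be a summand with $\mu_0+\mu_1=n-1$.
\begin{enumerate}
\item[(i)] One has $\mu_2\leq \mu_1/2+1$.
\item[(ii)] If $\mu_0=\mu_1=\mu_2$, then $4\sum_{i\geq2}\mu_i^2\leq(4-n)(n-1)^2$. In particular, $n\leq3$.
\item[(iii)] One has $(\mu_0,\mu_1,\mu_2)\neq(3,2,2)$.
\end{enumerate}
\end{thm}

The inequality in (ii) is an equality for the odd cohomology of a generalized Kummer fourfold and for the summand $V_{(1,1,1)}$ of O'Grady's sixfold. It also gives information that Nagai's conjecture does not predict. In \cite[Conj.\ 1.19]{GKLR} it is conjectured that $\sum_i|\mu_i|\leq n$ for every summand, and we get the following case.

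\begin{cor}\label{cor:six}
Every summand $V_\mu$ of the even cohomology of a compact hyperk\"ahler sixfold satisfies $\sum_i|\mu_i|\leq3$.
\end{cor}

So exterior powers of order at least four of the standard representation do not occur. Sawon \cite{Sawon} used this as a hypothesis to derive $b_2\leq23$ for sixfolds. That bound has since been proved by Fu, Wang, Wang, and Zheng \cite{FWWZ} without the hypothesis.

\smallskip

A summand as in Theorem \ref{thm:LLV} contains a distinguished class $\alpha\in H^1(X,\Omega_X^p)$, and we contract $\alpha\otimes\alpha$ repeatedly with the symplectic form. In Section \ref{sec:index} we show that many of these contractions are non-zero, because $X$ has holonomy ${\rm Sp}(n)$. In Section \ref{sec:contr} we show that many of them vanish if $\mu_2$ is large. The Hodge theory that we use is due to Fujiki \cite{Fujiki} and Verbitsky \cite{VerbHH}. Contracting Dolbeault classes and evaluating the result in $H^*(X,\mathcal O_X)$ is the technique of Rozansky--Witten theory \cite{Kap,HS}. The Hodge--Riemann relations on $\mathbb P(\Omega_X)$ are applied to other classes, for a related purpose, in \cite{FWWZ}.

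\section{Monodromy and highest weights}

Throughout, $X$ is a compact hyperk\"ahler manifold of dimension $2n\geq4$ with symplectic form $\sigma$ and Beauville--Bogomolov form $q_X$, and we assume $b_2\geq5$. This is automatic for a type II degeneration: the image of $N_2$ is a real isotropic plane, and $q_X$ has signature $(3,b_2-3)$.

\subsection{}\label{sec:LLV}
The LLV algebra $\fg\simeq\mathfrak{so}(b_2+2,\CC)$ is generated by the operators $L_x$ of multiplication by $x\in H^2(X,\CC)$ and their duals. Its subalgebra $\mathfrak{so}(H^2(X,\CC))$ acts by derivations, and $x^{n+1}=0$ whenever $q_X(x)=0$. See \cite{LL,Verb} or \cite[Sec.\ 2]{GKLR}.

Choose pairwise orthogonal hyperbolic planes in $H^{1,1}(X)$ with isotropic bases $u_i,u_i'$, where $2\leq i\leq r$. Together with the Hodge decomposition they determine a Cartan subalgebra of $\fg$. We write weights as $z=\sum_{i=0}^r z_i\varepsilon_i$, where
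$$z_0=\frac{p+q}2-n\quad\text{and}\quad z_1=\frac{p-q}2\quad\text{on }H^{p,q}(X).$$
The operators $L_{u_i}$ and $L_{\bar\sigma}$ are root vectors for $\varepsilon_0+\varepsilon_i$ and $\varepsilon_0-\varepsilon_1$.

For $w\in H^{1,1}(X)=H^1(X,\Omega_X)$, let $M_w$ be the cup product with $w$ followed by the contraction $\Omega_X\otimes\Omega_X^p\to\Omega_X^{p-1}$ defined by $\sigma$. Up to a constant, this is the operator $[L_w,\Lambda^c_\sigma]\in\fg$ of \cite[Sec.\ 2.2]{HM}. The operators $M_{u_i}$ and $M_{u_i'}$ are root vectors for $\varepsilon_i-\varepsilon_1$ and $-\varepsilon_i-\varepsilon_1$. By \cite[Cor.\ 2.10]{HM}, the logarithmic monodromy of a type II degeneration is conjugate to $M_{u_2}$ under a graded automorphism of $H^*(X,\CC)$.

The entries of a highest weight satisfy $\mu_0\geq\cdots\geq\mu_{r-1}\geq|\mu_r|$, and $\mu_2\geq0$ because $b_2\geq 5$. They are integers in even cohomology and lie in $\frac12+\mathbb Z$ in odd cohomology. Put
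$$s\coloneqq n-\mu_0-\mu_1.$$
This integer is zero for the Verbitsky component and positive for all other summands.

\begin{lem}\label{lem:weights}
Assume that $V_\mu$ meets $H^d(X,\CC)$, where $d\leq 2n$. Then $\mu_1\leq d/2-s$, and the index of nilpotence of $M_{u_2}$ on $V_\mu\cap H^d(X,\CC)$ is at most
$$\min\{n-s,\ d/2+\mu_2-s\}.$$
\end{lem}

\begin{proof}
The weights $z$ of $V_\mu$ lie in the convex hull of the Weyl orbit of $\mu$. Hence
$$|z_0|\leq\mu_0,\qquad |z_1|+|z_2|\leq\mu_0+\mu_1,\qquad|z_0|+|z_1|+|z_2|\leq\mu_0+\mu_1+\mu_2.$$
In degree $d$ one has $|z_0|=n-d/2$. The index of nilpotence of $M_{u_2}$ is the largest eigenvalue $z_2-z_1$ of its coroot. Both assertions follow.
\end{proof}

\subsection{\it Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:LLV}}
The case $n=1$ is trivial. For (i), by Lemma \ref{lem:weights} it is enough to show that $\mu_2\leq s$ for all summands of the even cohomology. If $\mu_2>s$, then $s\geq1$ and $n=\mu_0+\mu_1+s\geq3s+2$. For $n\leq6$ this leaves $s=1$ and $(\mu_0,\mu_1,\mu_2)=(2,2,2)$ or $(3,2,2)$. Parts (ii) and (iii) of Theorem \ref{thm:LLV} exclude these.

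For (ii) and (iii) we apply Lemma \ref{lem:weights} to each summand. If $s=0$, the index is at most $d/2$. If $s\geq2$, then $\mu_2\leq\mu_1\leq d/2-s$ shows that it is at most $\min\{n-2,d-4\}$. If $s=1$, then Theorem \ref{thm:LLV}(i) shows that it is at most
$$\frac d2+\frac{\mu_1}2\leq\min\Big\{\frac{3d-2}4,\ \frac d2+\frac{n-1}4\Big\}.$$
The last term is smaller than $n-1$ when $d<3(n-1)/2$.\qed

\smallskip

The argument for (i) also gives $\nilp(N_{2k-1})\leq k-1$ for $k\leq n\leq4$. Here the only weights to be excluded begin with $(\frac32,\frac32,\frac32)$, and Theorem \ref{thm:LLV}(ii) does this.

\subsection{\it Proof of Corollary \ref{cor:six}, assuming Theorem \ref{thm:LLV}}
Apart from $V_{(3)}$, a summand has $\mu_0+\mu_1\leq 2$. If $\sum_i|\mu_i|>3$, then $\mu_0=\mu_1=\mu_2=|\mu_3|=1$, and in particular $b_2\geq6$. This contradicts Theorem \ref{thm:LLV}(ii), which for $n=3$ reads $\sum_{i\geq2}\mu_i^2\leq1$.\qed

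\begin{remark}
In \cite[Thm.\ 1.2]{HM}, Conjecture \ref{conj:Nagai} is derived from the assumption that no non-zero class of degree at most $2n-2$ is annihilated by both $L_{\bar\sigma}$ and $L_{u_2}$. This assumption fails as soon as some summand has $\mu_2\geq1$. Indeed, an extremal vector of weight $(-\mu_2,-\mu_0,\mu_1,\mu_3,\ldots)$ has degree $2n-2\mu_2$, and it is annihilated by both operators because its weight pairs non-negatively with their roots. By \cite[Thm.\ 1.2]{GKLR}, this happens for O'Grady's sixfold.
\end{remark}

\section{A Hodge index inequality}\label{sec:index}

\subsection{}
Fix a hyperk\"ahler metric of volume one and put $E\coloneqq\Omega_X$. The holonomy group is ${\rm Sp}(n)$. By a \emph{tensor bundle} we mean a bundle associated with a complex representation of this group. Such bundles are holomorphic, and equivariant maps induce parallel holomorphic bundle maps. For $m\leq n$, the $\sigma$-primitive part $\Ext^m_0E\subset\Ext^mE$ is irreducible.

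After rescaling $\sigma$, we can work in local unitary frames $e_1,\ldots,e_{2n}$ of $E$ with
$$\sigma=\sum_{i=1}^ne_i\wedge e_{n+i}=\frac12\sum_{i,j}\sigma_{ij}\,e_i\wedge e_j,$$
where $(\sigma_{ij})$ is the standard symplectic matrix. Let $\dagger$ be the antilinear anti-automorphism of the algebra of $(0,*)$-forms defined by $\bar e_i^{\,\dagger}=\sum_j\sigma_{ij}\bar e_j$. It commutes with ${\rm Sp}(n)$, so it does not depend on the frame. One has $\bar\sigma^\dagger=-\bar\sigma$, and $\xi^{\dagger\dagger}=-\xi$ for $(0,1)$-forms $\xi$. If $\xi$ is a $\bar\sigma$-primitive $(0,q)$-form with $q\in\{1,2\}$, then pointwise
\begin{equation}\label{eq:pointwise}
\xi\wedge\xi^\dagger\wedge\bar\sigma^{n-q}=\frac{(n-q)!}{n!}\,|\xi|^2\,\bar\sigma^n.
\end{equation}
By irreducibility, it suffices to check this for $\bar e_1$ and $\bar e_1\wedge\bar e_2$.

For a $(0,q)$-form $a=\sum a_I\otimes f_I$ with values in a tensor bundle $F$, written in a unitary frame, put $a^\dagger\coloneqq\sum a_I^\dagger\otimes f_I^\vee$. This form has values in $F^\vee$. The next lemma belongs to the Hodge theory of hyperholomorphic bundles \cite{VerbHH}, and we recall its proof.

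\begin{lem}\label{lem:Hodge}
If $a$ is $\bar\partial$-harmonic, then so is $a^\dagger$. Multiplication by $\bar\sigma^{n-2}$ is injective on $H^2(X,F)$. If $F$ has no trivial summand, then every harmonic $F$-valued $(0,2)$-form is $\bar\sigma$-primitive.
\end{lem}

\begin{proof}
The Ricci curvature of $X$ and the mean curvature of $F$ vanish, and the Riemann tensor lies in $S^2\mathfrak{sp}(n)$. Thus the Bochner--Kodaira formula on $\Ext^{0,q}\otimes F$ takes the form
$$2\Delta_{\bar\partial}=\nabla^*\nabla+\sum_k A_k\otimes B_k,$$
where $A_k$ and $B_k$ are local sections of the bundle of real holonomy algebras. Every parallel ${\rm Sp}(n)$-equivariant operator on $\Ext^{0,*}$ therefore commutes with $\Delta_{\bar\partial}$. This applies to $L_{\bar\sigma}$ and its adjoint. For the same reason $a\mapsto a^\dagger$ intertwines the Laplacians of $F$ and $F^\vee$. The second assertion now follows from its pointwise version. Finally, the $\bar\sigma$-trace of a harmonic $(0,2)$-form is a harmonic section of $F$, hence parallel. It vanishes if $F$ has no trivial summand.
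\end{proof}

For a $(0,2k)$-form $\xi$ set
$$\langle\xi\rangle\coloneqq\int_X\xi\wedge\bar\sigma^{n-k}\wedge\sigma^n\Big/\int_X\bar\sigma^n\wedge\sigma^n.$$
Since $H^2(X,\mathcal O_X)=\CC\bar\sigma$, any two $\bar\partial$-closed $(0,2)$-forms satisfy
\begin{equation}\label{eq:mult}
\langle\xi\wedge\eta\rangle=\langle\xi\rangle\langle\eta\rangle.
\end{equation}
From now on we omit the wedge between $(0,*)$-forms. On $F$-valued $(0,q)$-forms with $q\in\{1,2\}$, consider the Hermitian form
$$(a,b)\coloneqq\Big\langle\sum_Ia_Ib_I^\dagger\Big\rangle,\qquad\|a\|^2\coloneqq(a,a).$$
It may be indefinite for $q=2$. Parallel bundle maps have their usual adjoints with respect to it.

Call $a$ \emph{admissible} if both $a$ and $a^\dagger$ are $\bar\partial$-closed. Harmonic forms are admissible, and admissibility is preserved by $\dagger$, by tensor products, and by parallel bundle maps. By Stokes' theorem and Hermitian symmetry, the value $(a,b)$ for admissible forms depends only on their Dolbeault classes. We thus get a Hermitian form on $H^q(X,F)$. Denote by $|a|$ the $L^2$-norm of the harmonic representative of a class $a$. Then \eqref{eq:pointwise} gives
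\begin{equation}\label{eq:norms}
\|a\|^2=\frac{|a|^2}{n}\ \text{ if }q=1,\qquad\|a\|^2=\frac{|a|^2}{n(n-1)}\ \text{ if $q=2$ and $a$ is $\bar\sigma$-primitive}.
\end{equation}
In particular, \emph{the form is positive definite on $H^2(X,F)$ if $F$ has no trivial summand}.

\subsection{}
Let $a=(a_{IK})$ and $b=(b_{IL})$ be admissible $(0,1)$-forms with values in $E^{\otimes m}\otimes F$ and $E^{\otimes m}\otimes F'$. Here $I$ is a multi-index of length $m$, and $K$ and $L$ refer to unitary frames of $F$ and $F'$. With $\sigma_{IJ}\coloneqq\prod_k\sigma_{i_kj_k}$, define the admissible $(0,2)$-forms
$$\rho(a)_{IJ}\coloneqq\sum_Ka_{IK}a_{JK}^\dagger\quad\text{and}\quad c(a,b)_{KL}\coloneqq\sum_{I,J}\sigma_{IJ}\,a_{IK}b_{JL}.$$
They have values in $\End(E^{\otimes m})$ and $F\otimes F'$. Let $A\mapsto A^T$ be the adjoint with respect to the bilinear form $(\sigma_{IJ})$, so that $A^T_{IJ}=\sum\sigma_{II'}\sigma_{JJ'}A_{J'I'}$. This is a parallel unitary involution. From $\rho(b)_{IJ}^\dagger=-\rho(b)_{JI}$ one finds
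\begin{equation}\label{eq:rho}
\begin{aligned}
(\rho(a),\rho(b))&=-\Big\langle\sum a_{IK}\,a_{JK}^\dagger\, b_{JL}\,b_{IL}^\dagger\Big\rangle,\\
(\rho(a),\rho(b)^T)&=-\|c(a,b)\|^2.
\end{aligned}
\end{equation}

We apply this first to $H^{1,1}(X)=H^1(X,E)$. There, $\langle c(w,w')\rangle$ is a fixed non-zero multiple of $\int_X ww'(\sigma\bar\sigma)^{n-1}$, and hence of $q_X(w,w')$. The formula $(\theta w)_i=\sum_j\sigma_{ij}w_j^\dagger$ defines an antilinear involution on harmonic forms, with
$$(w,w')=-\langle c(w,\theta w')\rangle\quad\text{and}\quad\rho(\theta w)=\rho(w)^T.$$
On the real subspace fixed by $\theta$, the positive definite form $(\ ,\ )$ is symmetric and hence real. Choose orthonormal vectors $v_i,v_i'$, $2\leq i\leq r$, in this subspace. From now on the Cartan subalgebra of Section \ref{sec:LLV} is the one given by
$$u_i\coloneqq(v_i+\sqrt{-1}\,v_i')/\sqrt2\quad\text{and}\quad u_i'\coloneqq\theta u_i.$$
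These classes are orthonormal, and $c(u_i,u_j)$ is exact. Exchanging the two daggered factors in \eqref{eq:rho} and using \eqref{eq:mult}, we get $(\rho(u_i),\rho(u_j))=|(u_i,u_j)|^2$. Therefore the forms $B_i\coloneqq\rho(u_i)-\rho(u_i)^T$ satisfy
\begin{equation}\label{eq:B}
(B_i,B_j)=2\delta_{ij}.
\end{equation}

\subsection{}\label{sec:alpha}
For the rest of the paper, fix a summand $V_\mu$ with $\mu_0+\mu_1=n-1$. Let $\alpha\in V_\mu$ be an extremal vector of weight
$$z=(-\mu_0,\mu_1,\mu_2,\ldots,\mu_{r-1},\pm\mu_r),$$
with the sign $+$ for $b_2$ odd and $-$ for $b_2$ even. In both cases $z_2=\mu_2$. Then
$$\alpha\in H^{p,1}(X),\qquad p\coloneqq2\mu_1+1\leq n.$$
The class $\alpha$ and all the classes $M_w\alpha$ lie in the lowest degree of $V_\mu$. They are therefore primitive for both $\sigma$ and $\bar\sigma$. Moreover, $\alpha$ is annihilated by the root vectors for $\varepsilon_1\pm\varepsilon_i$, $i\geq2$. So $\alpha$ generates irreducible representations of highest weights $\mu_1-z_i$ and $\mu_1+z_i$ under the copies of $\mathfrak{sl}_2$ attached to $M_{u_i}$ and $M_{u_i'}$.

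We normalize $\|\alpha\|^2=1$ and write the harmonic representative as
$$\alpha=\frac1{\sqrt{p!}}\sum_I\alpha_I\otimes e_{i_1}\wedge\cdots\wedge e_{i_p},$$
where the $(0,1)$-forms $\alpha_I$ are skew-symmetric and trace-free in $I=(i_1,\ldots,i_p)$. We also fix the constant in $M_w$ by $M_w=\sum\sigma_{ij}\,w_i\,\partial_j$, where $\partial_j$ is the odd derivation of $\Ext^*E$ dual to $e_j$.

\begin{lem}\label{lem:M}
One has $\|M_{u_i}\alpha\|^2=\dfrac{\mu_1-z_i}{n-1}$ and $\|M_{u_i'}\alpha\|^2=\dfrac{\mu_1+z_i}{n-1}$.
\end{lem}

\begin{proof}
The algebra $\fg$ is closed under $L^2$-adjoints. Indeed, for real $x$ the adjoint of $L_x$ is its conjugate by the Hodge star. By Weil's formula, the Hodge star is the product of the sign $(-1)^{d(d+1)/2}$ on $H^d$, the Weil operator, and a Weyl element of the Lefschetz $\mathfrak{sl}_2$. Each of these normalizes $\fg$. The dual Lefschetz operators are treated in the same way.

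Let $w$ be $u_i$ or $u_i'$. The degree zero part of $\fg$ acts faithfully on $H^2(X,\CC)$, whose weight spaces are orthogonal. Hence the adjoint $M_w^*$ is a root vector for the root opposite to that of $M_w$. Now $M_w\sigma=\pm w$ and $M_w^2\sigma=M_w^*\sigma=0$, while $|\sigma|^2=|w|^2=n$. So $M_w^*$ and $M_w$ generate a standard $\mathfrak{sl}_2$-triple without rescaling. It follows that $|M_w\alpha|^2=(\mu_1\mp z_i)|\alpha|^2$, and we conclude by \eqref{eq:norms}.
\end{proof}

\subsection{}
For $0\leq m\leq p$, regard $(\alpha_I)$ as a form with values in $E^{\otimes m}\otimes E^{\otimes(p-m)}$. Let $\rho_m\coloneqq\rho(\alpha)$ and $c_m\coloneqq c(\alpha,\alpha)$ be the forms attached to this splitting. Thus $c_m$ is the $m$-fold contraction of $\alpha\otimes\alpha$, and $\rho_m$ has values in $\End(\Ext^m_0E)$. Put
$$\kappa_m\coloneqq\|c_m\|^2,\qquad\tau_m\coloneqq\Big\langle\sum\alpha_{IK}\,\alpha_{JK}^\dagger\,\alpha_{JL}\,\alpha_{IL}^\dagger\Big\rangle,\qquad D_m\coloneqq\kappa_m-\tau_m,$$
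where $I$ and $J$ have length $m$, and $K$ and $L$ have length $p-m$. By \eqref{eq:mult}, $\tau_0=1$. Exchanging the two daggered one-forms exchanges the roles of the two blocks of indices and produces a sign. Hence
\begin{equation}\label{eq:tau}
\tau_{p-m}=-\tau_m.
\end{equation}
Finally, let $d_m\coloneqq\binom{2n-2}{m-1}-\binom{2n-2}{m-3}$. This is the ratio between the trace forms of $\mathfrak{sp}(E)$ on $\Ext_0^mE$ and on $E$.

\begin{prop}\label{prop:index}
For $1\leq m\leq p$ one has
$$D_m\geq\frac{m^2}{d_m}\cdot\frac{4\sum_{i\geq2}\mu_i^2}{p^2(n-1)^2}.$$
\end{prop}

\begin{proof}
Put $A_m\coloneqq\rho_m-\rho_m^T$. By \eqref{eq:rho}, $\|A_m\|^2=2D_m$. The form $A_m$ has values in the bundle
$$F_m\coloneqq\{A\in\End(\Ext_0^mE)\mid A^T=-A\}.$$
By Schur's lemma, the invariant endomorphisms of $\Ext_0^mE$ are scalars, and these are fixed by $T$. So $F_m$ has no trivial summand, and $(\ ,\ )$ is positive definite on $H^2(X,F_m)$.

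Consider first $m=1$. Since $\|M_w\alpha\|^2=p\,\|c(\alpha,w)\|^2$ and $\rho(u_i)=\rho(u_i')^T$, formula \eqref{eq:rho} and Lemma \ref{lem:M} give
$$(A_1,B_i)=2\|c(\alpha,u_i)\|^2-2\|c(\alpha,u_i')\|^2=-\frac{4z_i}{p(n-1)}.$$
By \eqref{eq:B} and Bessel's inequality, $2D_1\geq\frac12\sum_i|(A_1,B_i)|^2$. This is the assertion for $m=1$.

For general $m$, let $\iota\colon F_1=\mathfrak{sp}(E)\to F_m$ be the action on $\Ext_0^mE$, so that $\iota^*\iota=d_m$. The partial trace of $\rho_m$ over any $m-1$ factors is $\rho_1$, and hence $\iota^*A_m=mA_1$. The orthogonal projection of $A_m$ to the image of $\iota$ therefore has square norm $(m^2/d_m)\|A_1\|^2$. By positivity, $D_m\geq(m^2/d_m)D_1$.
\end{proof}

\section{Vanishing of contractions}\label{sec:contr}

\subsection{}
Consider the exterior algebra of $E\oplus E\oplus E$, with the three copies of $E$ numbered $0,1,2$. It carries the parallel operators
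$$C_{tt'}\coloneqq\sum_{i,j}\sigma_{ij}\,\partial_i^{(t)}\partial_j^{(t')}\quad\text{and}\quad\ell_t\coloneqq\sigma^{(t)}\wedge(\ ),$$
which also act on its cohomology. The operators $C_{tt'}=C_{t't}$ commute with each other. For $t',t''\neq t$ one has
\begin{equation}\label{eq:comm}
[\ell_t,C_{tt'}]=-\sum_ie_i^{(t)}\partial_i^{(t')}\quad\text{and}\quad[C_{tt''},[\ell_t,C_{tt'}]]=\pm C_{t't''}.
\end{equation}
Place $\gamma\coloneqq\alpha\otimes\alpha\in H^2(X,\Ext_0^pE\otimes\Ext_0^pE)$ in the copies $1$ and $2$, and write $C\coloneqq C_{12}$. Then $\|\gamma\|^2=1$, and $C^m\gamma$ corresponds to $\pm\frac{p!}{(p-m)!}\,c_m$. Thus
\begin{equation}\label{eq:C}
\|C^m\gamma\|^2=\Big(\frac{p!}{(p-m)!}\Big)^2\kappa_m.
\end{equation}

\begin{prop}\label{prop:vanishing}
If $m>2(\mu_1-\mu_2)+2$, then $C^m\gamma=0$ and hence $\kappa_m=0$.
\end{prop}

\begin{proof}
Put $\delta\coloneqq\mu_1-\mu_2$ and $u\coloneqq u_2$. Consider the class
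$$\Xi\coloneqq u^{n-2}\otimes\alpha\otimes\alpha\in H^n(X,\Ext^{n-2}E\otimes\Ext_0^pE\otimes\Ext_0^pE).$$
The operator $C_{01}$ sends $u^k\otimes a\otimes b$ to $\pm k\,u^{k-1}\otimes M_ua\otimes b$, and $C_{02}$ acts in the same way on the last factor. By Section \ref{sec:alpha}, $M_u^{\delta+1}\alpha=0$. Also $\sigma^3u^{n-2}=0$, because $\sigma$ and $u$ span an isotropic plane. Therefore
\begin{equation}\label{eq:relations}
C_{01}^{\delta+1}\,\Xi=\ell_0^3\,\Xi=C_{02}^{\delta+1}\,\Xi=0.
\end{equation}

The operators $C_{01},\ell_0,C_{02}$ preserve the subbundle $\ker C_{11}\cap\ker C_{22}$, in which $\Xi$ takes values. By \eqref{eq:comm}, they satisfy there the Serre relations of type $A_3$, with $\ell_0$ at the middle node. So they define an action of the negative nilpotent subalgebra $\mathfrak n\subset\mathfrak{sl}_4$, in which they are the images of the Chevalley generators $f_1,f_2,f_3$. The lowest root vector $[f_3,[f_2,f_1]]$ acts as $\pm C$.

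As an $\mathfrak n$-module, the irreducible $\mathfrak{sl}_4$-module with Dynkin labels $(m_1,m_2,m_3)$ is
$$U(\mathfrak n)\Big/\sum_iU(\mathfrak n)f_i^{m_i+1},$$
see \cite[Thm.\ 21.4]{Hum}. Its highest weight vector is annihilated by the $(m_1+m_2+m_3+1)$-st power of the lowest root vector. By \eqref{eq:relations}, $U(\mathfrak n)\,\Xi$ is a quotient of this module for the labels $(\delta,2,\delta)$. Hence, for $m\geq2\delta+3$,
$$u^{n-2}\otimes C^m\gamma=\pm C^m\,\Xi=0.$$

Since $u\in H^1(X,E)$ has odd degree, $u^{\otimes(n-2)}$ is skew-symmetric and is a non-zero multiple of $u^{n-2}$. Now tensor with $(u_2')^{\otimes(n-2)}$ and contract each factor $u$ with a factor $u_2'$. As $c(u,u_2')$ represents $-\bar\sigma$, this yields $\bar\sigma^{n-2}\,C^m\gamma=0$. Lemma \ref{lem:Hodge} then shows that $C^m\gamma=0$.
\end{proof}

\subsection{}\label{sec:P}
Write $\ell\coloneqq\ell_1$ and $P\coloneqq[\ell,C]=-\sum_ie_i^{(1)}\partial_i^{(2)}$. The operators $\ell$, $C$, and $P$ preserve $\ker C_{22}$. On this subbundle $P$ commutes with both $\ell$ and $C$, by \eqref{eq:comm}.

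The operators $P$ and $P^*$ generate the standard action of $\mathfrak{sl}_2$ on $\Ext^*(E\otimes\CC^2)$. Under it, the weight zero subbundle $\Ext^kE\otimes\Ext^kE$ splits into parts of spin $j=0,\ldots,k$. The part of spin $j$ is the Schur functor with columns of lengths $k+j$ and $k-j$. The exchange of the two factors acts on it by $(-1)^j$, and its classes $v$ satisfy
\begin{equation}\label{eq:spin}
\|P^iv\|^2=\frac{(j+i)!}{(j-i)!}\,\|v\|^2\ \text{ for }i\leq j,\qquad P^iv=0\ \text{ for }i>j.
\end{equation}
For $i\leq j$ the map $P^i$ is injective on this part. The part of spin $k$ is identified with $\Ext^{2k}E$ by the wedge product.

Since the $\alpha_I$ are one-forms, $\gamma$ is skew-symmetric under the exchange of the factors. So $\gamma=\gamma_1+\gamma_3+\cdots$ involves only odd spins. Furthermore, $\tau_m$ is the pairing of $\gamma$ with the tensor obtained from $\gamma$ by exchanging $m$ indices of the first factor with $m$ indices of the second. On $\Ext^pE\otimes\Ext^pE$ one has $P^*P=p-\sum_{i,j}(e_i^{(1)}\partial_j^{(1)})(e_j^{(2)}\partial_i^{(2)})$, and hence
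\begin{equation}\label{eq:P}
\|P\gamma\|^2=p-p^2\tau_1.
\end{equation}

We also use the Lefschetz $\mathfrak{sl}_2$ generated by $\ell$ and $\ell^*$. If $v$ is $\sigma$-primitive of degree $n-k$ in the first factor, then
\begin{equation}\label{eq:Lef}
\ell^{k+1}v=0\quad\text{and}\quad\|\ell^kv\|^2=(k!)^2\,\|v\|^2.
\end{equation}

\subsection{\it Proof of Theorem \ref{thm:LLV}}
(i) Suppose that $\mu_2>\mu_1/2+1$, and put $m\coloneqq\lfloor p/2\rfloor$. Then
$$p-m\geq m\geq\mu_1>2(\mu_1-\mu_2)+2.$$
By Proposition \ref{prop:vanishing}, $\kappa_m=\kappa_{p-m}=0$. With \eqref{eq:tau} this gives $D_m+D_{p-m}=0$. But $\mu_2>0$, so both terms are positive by Proposition \ref{prop:index}.

\smallskip

(ii) Here $p=n$, so $\ell\gamma=0$, and $C^3\gamma=0$ by Proposition \ref{prop:vanishing}. Hence $6P^3\gamma=\ell^3C^3\gamma=0$. It follows that $\gamma=\gamma_1$ and $\|P\gamma\|^2=2$. Moreover, $P\gamma=\ell C\gamma$, and $C\gamma$ is primitive of degree $n-1$ in the first factor. So $\|C\gamma\|^2=2$ by \eqref{eq:Lef}. Formulas \eqref{eq:C} and \eqref{eq:P} now give $n^2\kappa_1=2$ and $n^2\tau_1=n-2$, that is,
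$$D_1=\frac{4-n}{n^2}.$$
Proposition \ref{prop:index} with $m=1$ is the asserted inequality. Its left hand side is positive since $\mu_2=(n-1)/2$, and so $n\leq3$.

\smallskip

(iii) Suppose that $(\mu_0,\mu_1,\mu_2)=(3,2,2)$. Then $n=6$ and $p=5$. We have $\ell^2\gamma=0$ by \eqref{eq:Lef}, and $C^3\gamma=0$ by Proposition \ref{prop:vanishing}.

The cup product $\alpha\wedge\alpha\in H^{10,2}(X)$ has weights $z_1=z_2=4$. All weights of $H^*(X,\CC)$ satisfy $|z_1|+|z_2|\leq6$, so $\alpha\wedge\alpha=0$. Hence $\gamma=\gamma_1+\gamma_3$. We compute $\tau_2$ and $\kappa_2$ in terms of $x\coloneqq\|\gamma_3\|^2$.

By \eqref{eq:spin} and \eqref{eq:P}, $5-25\tau_1=2(1-x)+12x$. Pairing $\gamma$ with its total antisymmetrization, which vanishes, gives $\sum_m(-1)^m\binom5m^2\tau_m=0$. By \eqref{eq:tau} this reads $1-25\tau_1+100\tau_2=0$. Therefore
\begin{equation}\label{eq:tau2}
\tau_2=\frac1{50}-\frac x{10}.
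\end{equation}

The class $C^2\gamma$ is skew-symmetric under the exchange of the factors, so it involves only the spins $1$ and $3$. Since $\alpha$ is $\sigma$-primitive, its image under the wedge product is a multiple of the twofold contraction of $\alpha\wedge\alpha$, which is zero. Thus $C^2\gamma$ has spin $1$, and $\xi\coloneqq PC^2\gamma$ satisfies
$$\|\xi\|^2=2\,\|C^2\gamma\|^2=800\,\kappa_2.$$
As $\ell^*C^2\gamma=0$ and $[\ell^*,P]=\pm C$, we have $\ell^*\xi=\pm C^3\gamma=0$. So $\xi$ is primitive of degree four in the first factor, and $\|\ell^2\xi\|^2=4\|\xi\|^2$ by \eqref{eq:Lef}. Using $\ell^2\gamma=0$, the Leibniz rule gives
$$0=\ell^3C^3\gamma=6P^3\gamma+18\,CP^2\ell\gamma\quad\text{and}\quad\ell^2\xi=2P^3\gamma+4\,CP^2\ell\gamma.$$
Hence $P^3\gamma=\frac32\ell^2\xi$. By \eqref{eq:spin},
$$720\,x=\|P^3\gamma\|^2=9\,\|\xi\|^2=7200\,\kappa_2,$$
so $\kappa_2=x/10$. Together with \eqref{eq:tau2}, $\kappa_3=0$, and $\tau_3=-\tau_2$, this yields
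$$D_2+2D_3=\kappa_2+\tau_2=\frac1{50}.$$

On the other hand, $d_2=10$, $d_3=44$, and $\sum_{i\geq2}\mu_i^2\geq4$. So Proposition \ref{prop:index} gives
$$D_2+2D_3\geq\Big(\frac4{10}+\frac{18}{44}\Big)\cdot\frac{16}{625}=\frac{1424}{1375}\cdot\frac1{50}>\frac1{50}.$$
This contradiction completes the proof.\qed

\begin{remark}\label{rem:limits}
In dimension fourteen, Theorem \ref{thm:LLV} reduces Conjecture \ref{conj:Nagai} to excluding the highest weights that begin with $(4,2,2)$ or $(3,3,2)$. Our inequalities do not exclude them. From dimension sixteen on, summands with $s\geq2$ matter as well. For these, $\alpha$ lies in $H^s(X,\Omega_X^p)$ and the classes $A_m$ lie in $H^{2s}(X,F_m)$. There the Hermitian form need not be definite, and the proof of Proposition \ref{prop:index} does not apply.
\end{remark}

\end{document}
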